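\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Zhat}{\widehat{\Z}}
\newcommand{\GL}{\operatorname{GL}_2}
\newcommand{\SL}{\operatorname{SL}_2}
\newcommand{\Mat}{\operatorname{M}_2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Finiteness of isolated $j$-invariants of odd degree}
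\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every odd $d$, only finitely many algebraic numbers of degree $d$ are $j$-invariants of isolated points on the modular curves $X_1(n)$ and $X_0(n)$. This answers a question of Bourdon, Ejder, Liu, Odumodu and Viray in all odd degrees, without assuming Serre's uniformity conjecture. In any fixed degree we show that, with finitely many exceptions, a non-CM $j$-invariant is isolated exactly when it is linked to one of its Galois conjugates by a cyclic isogeny whose degree has a large prime factor. The question in all degrees is therefore equivalent to the uniform boundedness of isogenies. The proofs combine Mumford's inequality for N\'eron--Tate heights with the functional equations of modular $L$-functions and Kato's theorem in analytic rank zero.
\end{abstract}

\maketitle

\section{Introduction}

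\subsection{Isolated $j$-invariants}

In 2019, Bourdon, Ejder, Liu, Odumodu and Viray \cite{BELOV} singled out the closed points of a curve over a number field which move neither in a pencil nor in a family parametrized by an abelian variety of positive rank. They called these points \emph{isolated}. We need only three facts about them \cite[Theorems 4.2 and 4.3]{BELOV}.
\begin{itemize}
\item[(I1)] A curve has finitely many isolated points.
\item[(I2)] If a curve has only finitely many points of degree at most $\deg(x)$, then $x$ is isolated.
\item[(I3)] If $f$ is a finite map of curves, $x$ is isolated and $\deg(x)=\deg(f)\deg(f(x))$, then $f(x)$ is isolated.
\end{itemize}
We call $j\in\Qbar$ \emph{isolated} if it lies under an isolated point of $X_1(n)$ or $X_0(n)$ for some $n$. The following question was raised in \cite{BELOV} for $X_1(n)$, and has guided the subject since.

\begin{question}\label{q:main}
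Are there only finitely many isolated $j$-invariants of each degree?
\end{question}

A uniform version of Serre's open image theorem would give a positive answer \cite{BELOV}. Terao's single-sink theorem \cite{Terao1} traces every isolated point with a given non-CM $j$-invariant back to the adelic Galois image. Assuming a conjecture of Zywina on these images, Terao lists the rational isolated $j$-invariants for $X_0(n)$ \cite{Terao1} and for $X_1(n)$ \cite{Terao2}. The unconditional results in the literature concern rational $j$-invariants, and also restrict the point or the level. They treat points of odd degree \cite{BGRW}, prime-power levels \cite{Ejder,BE}, and levels $p^aq^b$ \cite{Bourdon}.

Very recently, Turcas \cite{Turcas} deduced Serre uniformity in every degree from the Bombieri--Lang conjecture. Proofs of that conjecture have been announced, in one case together with an explicit form of Serre uniformity; see \cite[\S1.4]{Turcas}, which reports that this announcement gives statements without proofs, and \cite{LocalHeights}. Once confirmed, these announcements would settle Question \ref{q:main} in every degree. The present paper does not use them.

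\subsection{Finiteness in odd degree}

Our first goal is to answer Question \ref{q:main} unconditionally in every odd degree. We say that a number field has a \emph{quadratic step} if it has subfields $K_0\subset K_1$ with $[K_1:K_0]=2$. Fields of odd degree have none, and neither do fields of degree at least $3$ without proper subfields other than $\Q$.

\begin{theorem}\label{thm:odd}
For every $d$, there are only finitely many isolated $j$-invariants of degree at most $d$ such that $\Q(j)$ has no quadratic step. In particular, there are only finitely many isolated $j$-invariants of each odd degree.
\end{theorem}

In even degree, we can say exactly where any further isolated $j$-invariants must come from. Let $E$ be a non-CM elliptic curve with invariant $j$. Let $R(j)$ be the largest prime dividing the degree of a cyclic isogeny from $E$ to one of its Galois conjugates, with $R(j)=1$ if there is no such prime.

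\begin{theorem}\label{thm:all}
For every $d$ there is a constant $B(d)$ such that, for all but finitely many non-CM $j$ of degree at most $d$, the following are equivalent:
\begin{enumerate}
\item $j$ lies under an isolated point of some $X_1(n)$;
\item $j$ lies under an isolated point of some $X_0(n)$;
\item $R(j)>B(d)$.
\end{enumerate}
\end{theorem}

The boundedness of $R(j)$ in bounded degree is a form of Elkies's conjecture on $K$-curves \cite{Elkies}. We do not prove it, so we do not settle Question \ref{q:main} in even degree. We do obtain the converses of two implications of Bourdon \cite[Theorem 9]{Bourdon}.

\begin{corollary}\label{cor:equiv}
The following statements are equivalent.
\begin{enumerate}
\item For every $d$, there are finitely many isolated $j$-invariants of degree $d$.
\item For every $d$ and all $n$ large in terms of $d$, the curve $X_0(n)$ has no non-cuspidal, non-CM point of degree $d$.
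\item For every $d$ there is a constant $C$ such that, for every number field $F$ and every non-CM curve $E/F$ with $[\Q(j(E)):\Q]=d$, the exponent of $E(F)_{\mathrm{tors}}$ is at most $C[F:\Q]^{1/2}$.
\end{enumerate}
The bound in \textup{(3)} holds unconditionally for every odd $d$.
\end{corollary}

The exponent $1/2$ is optimal. Previously, the exponent $1/2+\varepsilon$ was known for $d=1$ \cite{Bourdon}.

\subsection{Galois orbits on torsion points}

These results come from a uniformity theorem which is weaker than Serre's, but which controls everything that $X_1(n)$ and $X_0(n)$ can see. For a non-CM $j$, choose a curve $E/\Q(j)$ with invariant $j$ and put $G_j=\pm\rho_E(G_{\Q(j)})\leq\GL(\Zhat)$. This is the extended adelic Galois image of \cite{Terao1}.

\begin{theorem}\label{thm:orbits}
For all $d$ and $R$ there is an integer $n_*$ with the following property. If $j$ is non-CM of degree at most $d$ and $R(j)\leq R$, then any two primitive vectors of $\Zhat^2$ which are congruent modulo $n_*$ lie in the same $G_j$-orbit.
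\end{theorem}

The main difficulty lies at the primes where the image normalizes a non-split Cartan subgroup. We do not exclude such primes. Instead we show that the image is as transitive as the normalizer allows, at all large such primes simultaneously (Theorem \ref{thm:cartan}). For one prime and $j\in\Q$, this is the theorem of Le Fourn and Lemos \cite{LFL}, sharpened by Furio and Lombardo \cite{FL}. The need to control entanglement between different primes was emphasized by Bourdon \cite{Bourdon}, who observed that the relevant modular curves often have quotients of rank zero.

\subsection{Heights and $L$-functions}

As in the work of Bilu and Parent \cite{BP}, we play a height estimate against an isogeny theorem. The latter shows that a counterexample of level $L$ has height $h$ much larger than $\log L$.

The Galois orbit of the counterexample gives a rational divisor $D$ on $X(L)$. As in \cite{GZ}, the N\'eron--Tate pairings of $D$ with its Hecke translates are the coefficients of a cusp form. By the theorems of Kolyvagin--Logachev \cite{KL} and Kato \cite{Kato}, which also underlie Merel's theorem \cite{Merel}, the $L$-function of this form vanishes at its centre. We write the central value as a sum over isogenies. The identity isogeny contributes a positive multiple of $h$, and we show that the other terms cannot cancel it.

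Mumford's inequality \cite{Mumford} bounds each of those terms from above. Lower bounds come from the functional equation, applied to test functions with non-negative Fourier transform, somewhat as in \cite{CE}.

The idea of bounding heights by means of a quotient of small rank goes back to Dem'janenko and Manin \cite{Manin}. Heights on modular curves of growing level are studied in \cite{Parent}, and Mumford's inequality is combined with automorphisms in \cite{GFP}.

\subsection{Outline}

Section \ref{sec:heights} proves Mumford's inequality on $X(L)$, uniformly in the level. Section \ref{sec:hecke} derives two identities from modular $L$-functions. In Section \ref{sec:estimates} we use the first to show that Hecke translates of points are almost orthogonal. In Section \ref{sec:images} we use the second to restrict Galois images. Section \ref{sec:isolated} contains the proofs of the results stated above.

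\subsection{Notation}

We write $\sum_v$ for the sum over the places of a sufficiently large number field, weighted so that $h(j)=\sum_v\log^+|j|_v$ is the absolute Weil height. The number of prime factors of $n$ is $\omega(n)$, and the sum of its divisors is $\sigma_1(n)$.

In Sections \ref{sec:heights}--\ref{sec:images}, the level is $L=MN$, where $12\mid M$ and $N$ is squarefree. Implied constants may depend on $M$, but not on $N$ or on the points involved.

\section{Heights on $X(L)$}\label{sec:heights}

As in \cite{Terao1}, we work with the geometrically disconnected curve $X(L)/\Q$. By a \emph{point} we mean a non-cuspidal $\Qbar$-point, that is, the class of a pair $x=(E,\beta)$ with $\beta:(\Z/L\Z)^2\xrightarrow{\sim}E[L]$. We put $h(x)=h(j(E))$.

The group $\GL(\Z/L\Z)$ acts over $\Q$ by $xu=(E,\beta\circ u)$. It permutes the geometric components through the determinant, and $-1$ acts trivially. Each component has degree $\mu=\frac12|\SL(\Z/L\Z)|$ over the $j$-line.

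Let $J/\Q$ be the Jacobian of $X(L)$. Let $[x]\in J(\Qbar)\otimes\Q$ be the class of $x$ minus a cusp on the same component. By the Manin--Drinfeld theorem, the choice of cusp does not matter. We write $\pair xy$ for the N\'eron--Tate pairing of $[x]$ and $[y]$, normalized as the negative of the arithmetic intersection pairing. It vanishes when $x$ and $y$ lie on different components. If $M_1\geq3$ divides $L$ and $\pi:X(L)\to X(M_1)$ is the projection, then
\begin{equation}\label{eq:proj}
\sum_{u\equiv1\bmod M_1}\pair{xu}{y}=\pair{\pi x}{\pi y},\qquad\sum_{u\in\GL(\Z/L\Z)}\pair{xu}{y}=0.
\end{equation}

\subsection{Mumford's inequality}

Fix a geometric component and a place $v$. If $v$ is archimedean, let $\nu_v$ be the Haar probability measure on the circle $|j|=1$. Otherwise, let $\nu_v$ be the Dirac mass at the Gauss point of the Berkovich $j$-line. Let $\lambda_v(x,y)$ be the Green function of the component for the measure $\mu^{-1}j^*\nu_v$; see \cite{Zhang,Thuillier}. It is symmetric, has singularity $-\log|x-y|_v$ on the diagonal, and has mean zero for this measure.

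On the $j$-line itself the Green function is $\log^+|a|_v+\log^+|b|_v-\log|a-b|_v$. By uniqueness, summing $\lambda_v$ over a fibre of $\pi$ or of $j$ gives the Green function downstairs. We apply N\'eron's formula to $x-\mu^{-1}j^*(\infty)$ and $y-\mu^{-1}j^*(b)$, for a general $b\in\Q$. For distinct $x,y$ on one component, this gives
\begin{equation}\label{eq:neron}
\pair xy=\frac{h(x)+h(y)}{\mu}-\sum_v\lambda_v(x,y).
\end{equation}

\begin{lemma}\label{lem:green}
There are constants $c_v\geq0$ with $\lambda_v\geq-c_v/\mu$ and $\sum_vc_v\ll\log L$.
\end{lemma}

\begin{proof}
If $v\nmid L\infty$, then $\lambda_v$ is the intersection multiplicity on the smooth model, and we take $c_v=0$. In general, $\lambda_v$ is superharmonic in each variable outside the support of $j^*\nu_v$. By the minimum principle, it suffices to bound it when both variables lie in this support.

Suppose that $v\mid p$ and $p^a\,\|\,L$, with $a\geq1$. As $L/p^a\geq3$, the Katz--Mazur model over $\Z_p^{\mathrm{nr}}[\zeta_{p^a}]$ is regular. Its special fibre is the union of $k=p^{a-1}(p+1)$ Igusa curves, and each of them passes through all
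\[
s=\tfrac{p-1}{24}|\SL(\Z/(L/p^a)\Z)|
\]
supersingular points \cite[\S13.7]{KM}. The support of $j^*\nu_v$ consists of the generic points of these curves, with equal masses. On pairs of such points, $\lambda_v$ is $\log p/\varphi(p^a)$ times the inverse of minus the intersection matrix, taken on vectors of sum zero. Minus the intersection matrix is the Laplacian of a complete graph on $k$ vertices with all weights at least $s$, so its non-zero eigenvalues are at least $ks$. On these pairs, therefore,
\[
|\lambda_v|\leq\frac{\log p}{\varphi(p^a)ks}=\frac{12p^a}{p-1}\cdot\frac{\log p}{\mu}\ll\frac{\log p}{\mu},
\]
since $p^{a-1}$ divides $M$.

Suppose that $v$ is archimedean. We use the heat kernel $K_t$ of $\Gamma(L)\backslash\mathbb H$, as in \cite{JK}. The area is $A=\pi\mu/3$, and the hyperbolic Green function is
\[
H(x,y)=2\pi\int_0^\infty\bigl(K_t(x,y)-A^{-1}\bigr)\,dt.
\]
The function $\lambda_v$ is obtained from $H$ by subtracting its means in each variable against $\mu^{-1}j^*\nu_v$ and adding the double mean. These means are $\mu^{-1}$ times the corresponding functions at level one. Hence $\lambda_v=H+O(1/\mu)$ on the support.

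On the support, $K_1(x,x)$ is bounded by the same quantity at level one, which is $O(1)$. Selberg's bound $3/16$ for the spectral gap then gives $|K_t-A^{-1}|\ll e^{-3t/16}$ for $t\geq1$. For $t\leq6\log\mu$, we use only $K_t\geq0$. It follows that $H\geq-O(\mu^{-1}\log\mu)$.
\end{proof}

Put $\mm(x,y)=\mu^{-1}(h(x)+h(y)+\sum_vc_v)$ if $x$ and $y$ lie on the same component, and $\mm(x,y)=0$ otherwise. By \eqref{eq:neron} and Lemma \ref{lem:green},
\begin{equation}\label{eq:mumford}
I(x,y):=\mm(x,y)-\pair xy\geq0\qquad\text{for }x\neq y.
\end{equation}
We think of $I(x,y)$ as the arithmetic intersection number of $x$ and $y$.

\subsection{The height of a point}

We next compare $\pair xx$ with $h(x)$. For the upper bound, we need to control the intersections of $x$ with its translates under a congruence subgroup.

\begin{lemma}\label{lem:block}
Let $M_1$ be a multiple of $12$ dividing $M$. Then
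\[
\sum_uI(xu,x)\leq\frac{2h(x)}{M_1}+O(\log L),
\]
where $u\neq\pm1$ runs over the elements of $\GL(\Z/L\Z)$ which are scalar modulo $M_1$.
\end{lemma}

\begin{proof}
Only the $u$ of determinant $1$ contribute, and there are $O(\mu)$ of them. By \eqref{eq:neron}, we may thus replace $I$ by $\sum_v\lambda_v$ at a cost of $O(\log L)$. Let $\lambda_v'$ be the Green function of $X(M_1)$, and let $H$ be the kernel of $\SL(\Z/L\Z)\to\SL(\Z/M_1\Z)$.

A scalar $z\neq\pm1$ has no fixed point on $X(M_1)$, even among the cusps. So the $u\equiv z$ together contribute $\sum_v\lambda'_v((\pi x)z,\pi x)=O(1)$. As $-1$ acts trivially, it remains to prove that
\begin{equation}\label{eq:H}
\sum_v\ \sum_{u\in H\setminus\{1\}}\lambda_v(xu,x)\leq\frac{h(x)}{M_1}+O(\log L).
\end{equation}

For each $v$, we choose an open disc $\{|t|<1\}$ in the non-cuspidal locus of $X(M_1)$, centred at $\pi x$, with the following properties.
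\begin{itemize}
\item[(a)] If $v$ is finite, the universal curve over the disc has good reduction, or is a Tate curve with parameter $q_0(1+\epsilon t)^{M_1}$, where $|\epsilon|\leq1$.
\item[(b)] The function $\log^+|j|$ is constant on the disc if $v$ is finite, and varies by $O(1)$ if $v$ is infinite.
\item[(c)] We have $\lim_{t\to0}(\lambda_v'(t,0)+\log|t|)\leq M_1^{-1}\log^+|j(x)|_v+b_v$, where $b_v$ depends only on $M_1$ and $v$, and $b_v=0$ for $v\nmid M_1\infty$.
\end{itemize}
Near a cusp, with local parameter $q^{1/M_1}$, we take $q^{1/M_1}=q_0^{1/M_1}(1+\epsilon t)$. Here $\epsilon=1$ for finite $v$, and $\epsilon=1/2$ for infinite $v$. Away from the cusps we take the residue disc if $v\nmid M_1\infty$. At the remaining places, compactness provides discs of uniform radius.

Put $\rho_v=|L|_v^2$ for finite $v$, and $\rho_v=1$ for infinite $v$. We claim that $\pi$ splits over $\{|t|<\rho_v\}$. For infinite $v$, the disc is simply connected. For a Tate curve, the binomial series of $(1+\epsilon t)^{1/L}$ converges on it. In the case of good reduction, extend an $L$-torsion point of the central fibre to a section $P$, by smoothness. Then $LP$ lies in the formal group and has size at most $|t|$. For $|t|<\rho_v$, the formal logarithm and exponential give a section $P'$ vanishing at $t=0$ with $LP'=LP$. So $P-P'$ is an $L$-torsion section extending the given point, which proves the claim.

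On the lifted disc through $x$, the function $\lambda_v(\cdot,x)+\log|t|-\mu^{-1}\log^+|j|$ is harmonic. By (b), Lemma \ref{lem:green} and the minimum principle,
\[
\lim_{x'\to x}\bigl(\lambda_v(x',x)+\log|t(x')|\bigr)\geq\log\rho_v-c_v/\mu-e_v,
\]
where $e_v=O(1)$ for infinite $v$ and $e_v=0$ otherwise. Since $\sum_{u\in H}\lambda_v(x'u,x)=\lambda_v'(\pi x',\pi x)$, subtracting this inequality from (c) and summing over $v$ gives \eqref{eq:H}.
\end{proof}

\begin{lemma}\label{lem:norm}
We have $\frac1{13}h(x)-O(\log L)\leq\pair xx\ll h(x)+\log L$.
\end{lemma}

\begin{proof}
Take $M_1=12$, with $H$ as above. By \eqref{eq:proj},
\[
\pair xx=\pair{\pi x}{\pi x}-\sum_{u\in H\setminus\{1\}}\pair{xu}{x}.
\]
The components of $X(12)$ have genus $25$ and degree $576$ over the $j$-line. Comparison of heights on this fixed curve gives $\pair{\pi x}{\pi x}=\frac{50}{576}h(x)+O(1+h(x)^{1/2})$. Since $|H|=\mu/576$, the inequality \eqref{eq:mumford} bounds the sum from above by $\frac2{576}h(x)+O(\log L)$. This gives the lower bound, as $\frac{48}{576}>\frac1{13}$. The upper bound follows from Lemma \ref{lem:block}.
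\end{proof}

\section{Hecke correspondences and $L$-functions}\label{sec:hecke}

We now form generating series from the pairings of Section \ref{sec:heights}. It is convenient to index isogenies by adelic matrices, since congruence conditions then behave well under the Fourier transform.

\subsection{Isogenies}

Let $\cK$ be the kernel of $\GL(\Zhat)\to\GL(\Z/L\Z)$. From now on, sums over $g$ run over the cosets $g\cK$ with $g\in\Mat(\Zhat)\cap\GL(\Af)$. We put $\deg g=[\Zhat^2:g\Zhat^2]$. We call $g$ \emph{primitive} if it is non-zero modulo every prime. Each $g$ is uniquely a positive integer multiple of a primitive one.

Let $x=(E,\beta)$ be a point, and lift $\beta$ to a basis $\tilde\beta$ of the adelic Tate module of $E$. There is an isogeny $\alpha:E'\to E$ of degree $\deg g$, and a basis $\tilde\beta'$ for $E'$, with $\alpha\tilde\beta'=\tilde\beta g$. We let $xg$ be the point defined by $(E',\tilde\beta')$. Sums over left $\cK$-invariant sets of cosets do not depend on the lift. We record three standard properties.
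\begin{itemize}
\item We have $x(ag)=xg$ for every non-zero integer $a$.
\item We have $h(xg)\ll h(x)+\log(2\deg g)$, by comparison with the Faltings height.
\item Suppose that $x$ is non-CM, and that $y$ is related to $x$ by a cyclic isogeny of degree $r$. Then the solutions of $xg=y$ are the multiples $ag_0$, with $a\in\Z\setminus\{0\}$, of one primitive $g_0$ of degree $r$.
\end{itemize}
Given $x$ and $y$, we call $g$ \emph{proper} if $xg\neq y$, and \emph{improper} otherwise.

\begin{lemma}\label{lem:count}
Let $x,y$ be non-CM points with $h(x)=h(y)=h$.
\begin{enumerate}
\item For every $n$, we have $\sum_{\deg g=n}|\pair{xg}{y}|\ll\sigma_1(n)(h+\log nL)$.
\item Let $Q\mid L$, and let $\Lambda\leq\Mat(\Z/Q\Z)$ be an additive subgroup of index $V$. Suppose that $\Lambda$ is stable under right multiplication by a subgroup of $\GL(\Z/Q\Z)$ with surjective determinant. Then, for $s>0$,
\[
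\sum_{g\in\Lambda}\mm(xg,y)e^{-2\pi s\deg g}\ll\frac{2^{\omega(Q)}\bigl(h+\log(L+s^{-1})\bigr)}{Vs^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
There are $2\mu\sigma_1(n)$ cosets of degree $n$ for which $xg$ lies on the component of $y$, and at most two of them are improper. The sum of the $\pair{xg}y$ over these cosets is zero by \eqref{eq:proj}. So the sum of their absolute values is twice the sum of their positive parts. Part (1) now follows from \eqref{eq:mumford} and Lemma \ref{lem:norm}.

For (2), write $n=n_1n_2$ with $n_1\mid Q^\infty$ and $(n_2,Q)=1$. Put $\Z_Q=\prod_{p\mid Q}\Z_p$. Let $\kappa(n_1)$ be the Haar measure of the set of matrices of degree $n_1$ in $\Mat(\Z_Q)$ which reduce into $\Lambda$, where $\GL(\Z_Q)$ has measure one. By the hypothesis on $\Lambda$, the points $xg$ with $g\in\Lambda$ of degree $n$ are equally distributed among the components. So $2\mu\kappa(n_1)\sigma_1(n_2)$ of the cosets land on each component. Passing to additive Haar measure gives
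\[
\sum_{n_1}\frac{\kappa(n_1)}{n_1^2}=\frac1V\prod_{p\mid Q}(1-p^{-1})^{-1}(1-p^{-2})^{-1}\ll\frac{2^{\omega(Q)}}V.
\]
Hence $O(2^{\omega(Q)}\mu X^2/V)$ cosets in $\Lambda$ of degree at most $X$ land on the component of $y$. For each of them, $\mm(xg,y)\ll(h+\log XL)/\mu$. Partial summation gives (2).
\end{proof}

\subsection{Two identities}

Let $Q\mid L$. For a function $\Phi:\Mat(\Z/Q\Z)\to\C$, put
\[
\widehat\Phi(a)=Q^{-2}\sum_b\Phi(b)e^{2\pi i\tr(ab)/Q},\qquad
\Theta_\Phi(x,y;t)=\sum_g\Phi(g)\pair{xg}{y}e^{-2\pi t\deg g}.
\]

\begin{proposition}\label{prop:identities}
Let $t>0$.
\begin{enumerate}
\item For all points $x$ and $y$,
\[
\Theta_\Phi(x,y;t)=-(Qt)^{-2}\,\Theta_{\widehat\Phi}\bigl(y,x;1/(Q^2t)\bigr).
\]
\item Let $c$ be a finitely supported, $G_\Q$-invariant complex function on the set of points. Then
\begin{multline*}
\sum_{x,y}c(x)\overline{c(y)}\sum_g\frac{\Phi(g)\pair{xg}y}{\deg g}e^{-2\pi t\deg g}\\
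=\sum_{x,y}c(x)\overline{c(y)}\sum_g\frac{\widehat\Phi(g)\pair{yg}x}{\deg g}e^{-2\pi\deg g/(Q^2t)}.
\end{multline*}
\end{enumerate}
\end{proposition}

\begin{proof}
We use two theorems. Let $\Pi$ be the unitary cuspidal representation attached to a newform of weight $2$. Let $\phi$ be a matrix coefficient of its finite part $\Pi_f$, and let $F$ be a Schwartz--Bruhat function on $\Mat(\Af)$. By Godement and Jacquet \cite{GJ}, the function
\[
\Xi(F,\phi,w)=(2\pi)^{-w}\Gamma(w)\int_{\GL(\Af)}F(g)\phi(g)|\det g|^w\,dg
\]
is $(2\pi)^{-w}\Gamma(w)L(\Pi_f,w-\frac12)$ times a finite Dirichlet series. It is entire, decays in vertical strips, and satisfies
\begin{equation}\label{eq:GJ}
\Xi(F,\phi,w)=-\Xi(\mathcal FF,\phi^\vee,2-w).
\end{equation}
Here $\phi^\vee(g)=\phi(g^{-1})$, and $\mathcal F$ is the self-dual Fourier transform for the form $\tr(ab)$. The sign $-1=i^2$ is the root number of the discrete series of weight $2$.

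Secondly, if $L(\Pi_f,\frac12)\neq0$, then the abelian variety over $\Q$ attached to the newform has finitely many rational points \cite[Corollary 14.3]{Kato}. This condition is unchanged when $\Pi$ is replaced by its contragredient.

The group $\GL(\Af)$ acts over $\Q$ on the tower of modular curves, and $\Q^\times$ acts trivially. For $g\in\GL(\Af)$, let $\phi(g)$ be the average of $\pair{xg'}y$ over the cosets $g'\cK\subset\cK g\cK$. By the adjointness of Hecke correspondences, $\phi^\vee$ is the same function with $x$ and $y$ exchanged. The Hecke algebra of $\cK$ acts on $J(\Qbar)\otimes\C$ through $\operatorname{End}(J)\otimes\C$, which acts faithfully on $H^1(X(L),\C)$. Hence $\phi$ is a finite sum of matrix coefficients of representations $\Pi_f$ as above.

Let $F$ be $\Phi$, viewed as a function on $\Mat(\Zhat)$ and extended by zero. Then $\mathcal FF(g)=Q^{-2}\widehat\Phi(Qg)$ on $Q^{-1}\Mat(\Zhat)$, and $\mathcal FF$ vanishes elsewhere. Give $\cK$ measure one. Then $\Xi(F,\phi,w)$ is the Mellin transform of $\Theta_\Phi(x,y;t)$, and $\Xi(\mathcal FF,\phi^\vee,w)$ is the Mellin transform of $Q^{-2}\Theta_{\widehat\Phi}(y,x;t/Q^2)$. So (1) follows from \eqref{eq:GJ} by Mellin inversion.

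In (2), the class $D=\sum c(x)[x]$ lies in $J(\Q)\otimes\C$. The abelian variety $J$ is isogenous over $\Q$ to a product of abelian varieties attached to newforms, compatibly with the Hecke action. By Kato's theorem, the $\Pi$-component of $D$ vanishes unless $L(\Pi_f,\frac12)=0$. The Mellin transform of $\sum c(x)\overline{c(y)}\Theta_\Phi(x,y;\cdot)$ therefore vanishes at $w=1$. In other words, this function has integral zero over $(0,\infty)$. Split the integral at $t$, and apply (1) on $(0,t)$.
\end{proof}

\section{Hecke translates are almost orthogonal}\label{sec:estimates}

Mumford's inequality bounds the proper terms $\pair{xg}y$ from above. In this section we bound them in absolute value, for $g$ satisfying a Borel or Cartan condition. Isogenies of small and of large degree need different arguments.

We consider a sequence of levels $L=MN$ with $M$ fixed. For each level we are given non-CM points $x,y$ with
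\begin{equation}\label{eq:standing}
h(x)=h(y)=h,\qquad\log L=o(h).
\end{equation}
We suppress the index of the sequence. By Lemma \ref{lem:norm}, $\pair xx$ and $\pair yy$ are both of order $h$. Let $r$ be the degree of the cyclic isogeny between $x$ and $y$, with $r=\infty$ if there is none.

For an odd prime $p$, let $\mathfrak b_p\subset\Mat(\F_p)$ be the algebra of upper triangular matrices. Its orthogonal complement $\mathfrak n_p$ for the form $\tr(ab)$ consists of the strictly upper triangular matrices. Fix also a subfield $\mathfrak c_p\subset\Mat(\F_p)$ with $p^2$ elements. We call $\mathfrak c_p$ and $\mathfrak c_p^\perp$ the \emph{Cartan planes}. The non-zero elements of their union form the normalizer of the non-split Cartan subgroup $C_p=\mathfrak c_p^\times$.

All these subspaces satisfy the hypothesis of Lemma \ref{lem:count}(2). For any subgroup $\Lambda\leq\Mat(\Z/Q\Z)$, we have $\widehat{1_\Lambda}=|\Lambda|Q^{-2}1_{\Lambda^\perp}$. Finally, put $\vartheta(u)=\sum_{a\geq1}e^{-2\pi a^2u}$, so that
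\begin{equation}\label{eq:theta}
(8u)^{-1/2}-1\leq\vartheta(u)\leq(8u)^{-1/2}.
\end{equation}

\subsection{Isogenies of small degree}

The next proof exploits the fact that $g$ and all of its integer multiples give the same point $xg$. A single intersection is therefore counted about $t^{-1/2}$ times in $\Theta_\Phi$, while the functional equation bounds $\Theta_\Phi$ from below independently of $t$.

\begin{proposition}\label{prop:head}
Suppose that each $N$ has a prime factor $p$, with $p\to\infty$. Let $\Lambda$ be a Cartan plane or $\mathfrak b_p$. In the second case, suppose that $r=\infty$ or $p\nmid r$. Then, for each fixed $n_0$,
\[
\sum_{\substack{g\in\Lambda\ \mathrm{proper}\\ \deg g=n_0}}|\pair{xg}y|=o(h).
\]
\end{proposition}

\begin{proof}
\emph{Reductions.} If $0<a<p$, then $ag\in\Lambda$ if and only if $g\in\Lambda$. So it suffices to treat primitive $g$. Passing to subsequences, we may assume that $r$ is constant and finite, or that $r\to\infty$. Fix a multiple $M_1$ of $12$. It suffices to show that, along a further subsequence, the sum is at most $(2/M_1+o(1))h$.

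If $r$ is constant, put $Q_1=n_0rM_1$, replace $M$ by $Q_1M$, and lift $x$ and $y$ to the new level. By \eqref{eq:proj}, each old proper term is a sum of new proper terms, so this can only increase the sum.

\emph{The basic inequality.} Let $Q$ be $1$ or $Q_1$. Let $\Phi_1$ be a real function on $\Mat(\Z/Q\Z)$ with $0\leq\widehat\Phi_1\leq Q^{-2}$. Consider $\Phi=\Phi_1\otimes1_\Lambda$ on $\Mat(\Z/Qp\Z)$, so that
\[
0\leq\widehat\Phi\leq(Qp)^{-2}|\Lambda|\,1_{\Lambda^\perp}.
\]
Fix $t$, and put $s=1/(Q^2p^2t)$. We bound $(Qpt)^{-2}\Theta_{\widehat\Phi}(y,x;s)$ from above. By \eqref{eq:mumford} and Lemma \ref{lem:count}(2), applied to $\Lambda^\perp$ with $V=|\Lambda|$, the proper terms contribute at most a constant times
\[
(Qpt)^{-2}(Qp)^{-2}|\Lambda|\cdot\frac{h}{|\Lambda|s^2}=h.
\]
The improper terms are the multiples $ag_0'$ of one primitive matrix of degree $r$. If $\Lambda$ is a Cartan plane, they contribute $O_t(p^{-2}\vartheta(s)h)=O_t(h/p)$. If $\Lambda=\mathfrak b_p$, then $g_0'$ is invertible modulo $p$, so $ag_0'\in\mathfrak n_p$ only when $p\mid a$. They then contribute $O_t(p^{-1}\vartheta(p^2s)h)=O_t(h/p)$. By Proposition \ref{prop:identities}(1),
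\begin{equation}\label{eq:lower}
\Theta_\Phi(x,y;t)\geq-(C+o(1))h,
\end{equation}
where $C$ does not depend on $t$.

For primitive $g$, put $W_t(g)=\sum_{a\geq1}\Phi_1(ag)e^{-2\pi a^2t\deg g}$. By Lemma \ref{lem:count}(1), the terms of degree at least $p$ contribute $o(h)$ to $\Theta_\Phi$. Hence
\[
\Theta_\Phi(x,y;t)=\sum_{g\in\Lambda\ \mathrm{primitive}}W_t(g)\pair{xg}y+o(h).
\]
As $\Lambda$ has index at least $p$, Lemma \ref{lem:count}(2) allows us to replace $\pair{xg}y$ by $-I(xg,y)$ in the proper terms, at a cost of $o(h)$. The only possible improper primitive terms are $\pm g_0$, where $xg_0=y$. Enlarging $C$, we deduce from \eqref{eq:lower} that
\begin{equation}\label{eq:basic}
\frac1h\sum_{g\in\Lambda\ \mathrm{primitive,\ proper}}W_t(g)I(xg,y)\leq C+C|W_t(g_0)|+o(1).
\end{equation}
The term involving $g_0$ is absent if $r=\infty$.

By Lemma \ref{lem:count}(1) and a diagonal argument, we may assume that the limits
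\[
b_n=\lim\ \frac1h\sum_{\substack{g\in\Lambda\ \mathrm{primitive,\ proper}\\ \deg g=n}}I(xg,y)\geq0
\]
exist. The same lemma justifies passing to the limit in \eqref{eq:basic} term by term.

\emph{The test function $\Phi_1=1$.} Take $Q=1$. If $r\to\infty$, then \eqref{eq:basic} gives $\sum b_n\vartheta(nt)\leq C$ for every $t$. Letting $t\to0$ shows that every $b_n$ vanishes. This finishes the proof in that case, since $|\pair{xg}y|\leq I(xg,y)+\mm(xg,y)$.

If $r$ is constant, we obtain $\sum b_n\vartheta(nt)\leq C+C\vartheta(rt)$. Multiplying by $\sqrt{8t}$ and letting $t\to0$, we find that
\begin{equation}\label{eq:summable}
\sum_nb_nn^{-1/2}<\infty.
\end{equation}

\emph{Removing the improper terms.} Now take $Q=Q_1$. Let $\ell\leq\Mat(\Z/Q\Z)$ be the cyclic subgroup generated by $g_0$, which has order $Q$. We use
\[
\Phi_1=1_{\{0\}}-Q^{-1}1_\ell,\qquad\widehat\Phi_1=Q^{-2}(1-1_{\ell^\perp}).
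\]
If a primitive $g$ has degree $n$, and has order $k$ modulo $\ell$, then
\[
W_t(g)=\vartheta(Q^2nt)-Q^{-1}\vartheta(k^2nt).
\]
By \eqref{eq:theta}, the quantity $\sqrt{8t}\,W_t(g)$ is at most $2n^{-1/2}$ in absolute value, and tends to $Q^{-1}(1-1/k)n^{-1/2}$ as $t\to0$. For $g_0$ we have $k=1$, so this limit is zero.

Along a further subsequence, write $b_n=\sum_{k\mid Q}b_{n,k}$ according to the value of $k$. Pass to the limit in \eqref{eq:basic}, multiply by $\sqrt{8t}$, and let $t\to0$. Dominated convergence applies by \eqref{eq:summable}, and gives
\[
\sum_{n,k}b_{n,k}(1-1/k)n^{-1/2}\leq0.
\]
Thus $b_{n,k}=0$ whenever $k>1$.

\emph{The remaining terms.} Let $g$ be primitive and proper of degree $n_0$, with $g\equiv zg_0\pmod{Q_1}$. Then $z$ is a unit modulo $Q_1$. Since $rg_0^{-1}$ is integral, the matrix $u=g_0^{-1}g$ is integral and congruent to $z$ modulo $n_0M_1$. Its degree divides $n_0$ and is prime to $n_0$, so $u\in\GL(\Zhat)$. We have $xg=yu$, and $u\not\equiv\pm1\pmod L$ because $g$ is proper. Distinct cosets $g$ give distinct $u$ modulo $L$. Lemma \ref{lem:block} now gives $b_{n_0}=b_{n_0,1}\leq2/M_1$, as required.
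\end{proof}

\subsection{Isogenies of large degree}

Let $\mathcal N$ be the set of $g$ whose reduction modulo each prime $p\mid N$ lies in a Cartan plane. We assume here that $N$ is odd.

\begin{proposition}\label{prop:tail}
Uniformly for $Y\geq1$,
\[
\sum_{\substack{g\in\mathcal N\ \mathrm{proper}\\ Y<\deg g\leq N^{4/3}}}\frac{|\pair{xg}y|}{\deg g}\ll hY^{-1/20}.
\]
\end{proposition}

\begin{proof}
Consider a range $X<\deg g\leq2X$, with $1\leq X\leq N^{4/3}$. Choose a divisor $Q$ of $N$ which is minimal, under divisibility, subject to $Q\geq X^{3/5}$. Removing any prime from $Q$ leaves a number less than $X^{3/5}$. Hence $4^{\omega(Q)}\ll X^{1/20}$.

Let $\Lambda\leq\Mat(\Z/Q\Z)$ be one of the $2^{\omega(Q)}$ products of Cartan planes. It has index $Q^2$, and $\widehat{1_\Lambda}=1_{\Lambda^\perp}$. Proposition \ref{prop:identities}(1), with $t=1/X$, gives
\[
-\Theta_{1_\Lambda}(x,y;1/X)=(X/Q)^2\,\Theta_{1_{\Lambda^\perp}}(y,x;X/Q^2).
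\]
On the right, bound the proper terms by \eqref{eq:mumford} and Lemma \ref{lem:count}(2), and the improper terms by \eqref{eq:theta}. The right side is then at most a constant times
\[
\frac{X^2}{Q^2}\Bigl(2^{\omega(Q)}\frac{Q^2}{X^2}+\frac Q{X^{1/2}}\Bigr)h\ll2^{\omega(Q)}X^{9/10}h.
\]
On the left, the improper terms contribute $O(X^{1/2}h)$, and the sum of the terms $\mm(xg,y)e^{-2\pi\deg g/X}$ is $O(2^{\omega(Q)}X^{4/5}h)$. It follows that
\[
\sum_{g\in\Lambda\ \mathrm{proper}}\bigl(I(xg,y)+\mm(xg,y)\bigr)e^{-2\pi\deg g/X}\ll2^{\omega(Q)}X^{9/10}h.
\]
Each term is non-negative, and $I+\mm$ dominates $|\pair{xg}y|$. Summing over $\Lambda$, we see that our range contributes $O(4^{\omega(Q)}X^{-1/10}h)=O(X^{-1/20}h)$. Now sum over $X=Y,2Y,4Y,\dots$.
\end{proof}

\section{Galois images}\label{sec:images}

We now apply Proposition \ref{prop:identities}(2) to Galois orbits. The hypothesis \eqref{eq:standing} comes from the following consequence of Le Fourn's explicit surjectivity theorem \cite[Theorem 5.2]{LeFourn}.

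\begin{theorem}[Le Fourn]\label{thm:lefourn}
Let $E$ be a non-CM elliptic curve over a number field of degree at most $d$, and let $N$ be squarefree. Suppose that, for each $p\mid N$, the mod-$p$ image lies in a Borel subgroup or in the normalizer of a Cartan subgroup. Then $\log N\ll_d\log(2+h(j(E)))$.
\end{theorem}

\subsection{Borel subgroups}

In the Borel case the Fourier transform of the natural test function is non-negative. Mumford's inequality then suffices for the right side of the identity.

\begin{theorem}\label{thm:borel}
For every $d$ there is a constant $B_1(d)$ with the following property. Let $E$ be a non-CM elliptic curve over a number field of degree at most $d$, with a rational subgroup of prime order $p>B_1(d)$. Then $p$ divides the degree of a cyclic isogeny from $E$ to one of its Galois conjugates.
\end{theorem}

\begin{proof}
Suppose that there is a sequence of counterexamples $(E,\Gamma)$, with $|\Gamma|=p\to\infty$. Put $L=12p$ and $h=h(j(E))$. By Theorem \ref{thm:lefourn}, $\log L=o(h)$.

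Let $\cO$ be the set of points $(E^\sigma,\beta)$, for $\sigma\in G_\Q$, such that the first basis vector of $E^\sigma[p]$ generates $\Gamma^\sigma$. This set is Galois stable. It is a union of at most $d$ orbits of $U=\GL(\Z/12\Z)\times\mathfrak b_p^\times$, so $|\cO|\leq d|U|$. Any cyclic isogeny between two points of $\cO$ has degree prime to $p$. The number $S=\pair yy$ does not depend on $y\in\cO$, and $S\geq h/14$ for large $p$ by Lemma \ref{lem:norm}.

Apply Proposition \ref{prop:identities}(2) with $c=1_\cO$, $Q=p$ and $\Phi=1_{\mathfrak b_p}$, so that $\widehat\Phi=p1_{\mathfrak n_p}$. Let $t$ be fixed.

On the left side, every improper term is non-negative. Those with $g\in U$ and $x=yg^{-1}$ contribute $|\cO||U|Se^{-2\pi t}$. For each pair $(x,y)$, the proper terms contribute $o(h)$, by Proposition \ref{prop:head} and Lemma \ref{lem:count}(1).

On the right side, consider one pair $(x,y)$, and put $s_0=1/(p^2t)$. By \eqref{eq:mumford} and Lemma \ref{lem:count}(2), the proper terms contribute at most
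\[
2\pi p\int_{s_0}^\infty\sum_{g\in\mathfrak n_p}\mm(yg,x)e^{-2\pi s\deg g}\,ds\ll\frac{ph}{p^3s_0}=th.
\]
The improper terms have the form $ag_0'$ with $p\mid a$, and contribute $O(pS\sum_{p\mid a}a^{-2})=O(h/p)$.

Dividing by $|\cO||U|h$ gives $e^{-2\pi t}/14\leq Cdt+o(1)$, where $C$ is absolute. This is false if $t$ is small in terms of $d$.
\end{proof}

\subsection{Non-split Cartan subgroups}

In the Cartan case the test function involves a character, so its Fourier transform changes sign. To compensate, it is a product of Gauss sums, and is therefore small.

For squarefree $N$ prime to $M$, we regard $C_N=\prod_{p\mid N}C_p$ as a subgroup of $\GL(\Z/MN\Z)$ which is trivial modulo $M$. A character $\psi=\prod\psi_p$ of $C_N$ has \emph{full support} if every $\psi_p$ is non-trivial.

\begin{theorem}\label{thm:cartan}
For every $d$ there is a constant $B_2(d)$ with the following property. Let $M$ be divisible by $12$ and by all primes up to $B_2(d)$. Let $j$ be non-CM of degree at most $d$, let $N$ be squarefree and prime to $M$, and let $G$ be the image of $G_j$ in $\GL(\Z/MN\Z)$. Suppose that $G$ normalizes $C_p$ for all $p\mid N$, and that some character $\psi$ of $C_N$ with full support is trivial on $G\cap C_N$. Then $N\leq N_0(d,M)$.
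\end{theorem}

\begin{proof}
Write $B=B_2(d)$, to be chosen below. Suppose that, for some $M$, there is a sequence of examples with $N\to\infty$. Put $L=MN$ and $h=h(j)$. By Theorem \ref{thm:lefourn}, $\log L=o(h)$. The largest prime factor $p$ of $N$ tends to infinity.

Let $x_0$ be the point above $j$ given by the basis used to define $G$, and let $\cO$ be its orbit under $G_\Q\times C_N$. If $\sigma x_0u=x_0$ with $u\in C_N$, then $\sigma$ fixes $j$ and $u\in G$. We may therefore define a Galois-invariant function, supported on $\cO$, by
\[
c(\sigma x_0u)=\psi(u)^{-1}.
\]
Let $U$ be the product of $\GL(\Z/M\Z)$ and the normalizer of $C_N$ in $\GL(\Z/N\Z)$. Choose points $x_1,\dots,x_{d'}\in\cO$, one above each conjugate of $j$. Then $\cO\subset\bigcup_ix_iU$, so $|\cO|\ll d2^{\omega(N)}|C_N|$. As before, $S=\pair yy$ is independent of $y\in\cO$, and $S\gg h$.

Let $\Phi$ be the function $\psi^{-1}$ on $C_N$, extended by zero to $\Mat(\Z/L\Z)$. We apply Proposition \ref{prop:identities}(2) with $Q=L$ and $t=N^{-5/4}$.

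\emph{The right side.} Let $q$ be a prime dividing $N$. On $\mathfrak c_q\cong\F_{q^2}$, the function $b\mapsto\tr(ab)$ is an $\F_q$-linear form. The factor of $\widehat\Phi$ at $q$ is thus $q^{-2}$ times a Gauss sum for the non-trivial character $\psi_q^{-1}$ of $\F_{q^2}^\times$. It has absolute value at most $q^{-1}$, and so $|\widehat\Phi|\leq1/N$. By Lemma \ref{lem:count}(1), the right side is
\[
\ll|\cO|^2N^{-1}\cdot L^2t\cdot h\ll|\cO||C_N|\,d2^{\omega(N)}N^{-1/4}h=o(|\cO||C_N|h).
\]

\emph{The left side.} Fix $y\in\cO$. The improper terms of degree one are given by $g\in C_N$ and $x=yg^{-1}$. For these, $c(x)\overline{c(y)}\Phi(g)=1$, so they contribute $|C_N|Se^{-2\pi t}$.

For the other terms, write $x=x_iu$ with $u\in U$, and put $g'=ug$. Then $xg=x_ig'$, the coset $g'$ lies in $\mathcal N$, and its degree is prime to $L$. Given $i$ and $g'$, the element $u$ lies in a single coset of $C_N$. So the other terms contribute at most
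\begin{equation}\label{eq:rest}
|C_N|\sum_{i=1}^{d'}\ \sum_{g'}\frac{|\pair{x_ig'}y|}{\deg g'}e^{-2\pi t\deg g'}
\end{equation}
in absolute value, where $g'\in\mathcal N$ has degree prime to $L$, and is either proper or of degree greater than one.

The improper $g'$ in \eqref{eq:rest} have degree $a^2r$, for one value of $r$ depending on $i$. This degree exceeds $B$, since it is greater than one and prime to $M$. For each $i$, they contribute at most
\[
S\sum_{a\neq0,\ a^2r>B}\frac1{a^2r}\leq C_0SB^{-1/2}
\]
to the inner sum, with $C_0$ absolute. Choose $B$ so that $dC_0B^{-1/2}\leq1/2$. This choice does not depend on $M$.

We divide the proper $g'$ into three ranges, using a fixed parameter $Y$. Those of degree at most $Y$ contribute $o(h)$, by Proposition \ref{prop:head} applied to the two Cartan planes at $p$. Those of degree between $Y$ and $N^{4/3}$ contribute $O(hY^{-1/20})$, by Proposition \ref{prop:tail}. Those of larger degree contribute $o(h)$, by Lemma \ref{lem:count}(1) and the choice of $t$. Since $Y$ is arbitrary, the total is $o(h)$. This is uniform in $i$ and $y$, because the propositions apply to arbitrary sequences of pairs.

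Summing over $y$, we find that the left side has real part at least $(\frac12-o(1))|\cO||C_N|S$. This contradicts the estimate for the right side.
\end{proof}

\begin{remark}
Taking $N=p$ gives the following statement. If $p$ is large in terms of $d$, and $G_j$ normalizes a non-split Cartan subgroup modulo $p$, then its image modulo $p$ contains that subgroup. The argument does not exclude the full normalizer, since the Gauss sum of the trivial character is not always small.
\end{remark}

\section{Isolated points}\label{sec:isolated}

It remains to assemble the results of Section \ref{sec:images}. We first recall what inertia says about the image at a large prime, following Serre \cite{Serre72}.

\subsection{Galois orbits}

\begin{lemma}\label{lem:inertia}
Let $j$ be non-CM of degree at most $d$, and let $p>30d+1$. Then one of the following holds.
\begin{enumerate}
\item The group $G_j$ contains the factor $\SL(\Z_p)$ of $\SL(\Zhat)$.
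\item Modulo $p$, the group $G_j$ lies in a Borel subgroup or normalizes a split Cartan subgroup.
\item Modulo $p$, the group $G_j$ normalizes a non-split Cartan subgroup $C_p$. Moreover, $G_j$ has a subgroup $I_p$ which is trivial at all primes other than $p$, and whose image modulo $p$ has index at most $6d$ in $C_p$. The kernel of $I_p\to C_p$ acts transitively on each residue class of primitive vectors of $\Z_p^2$ modulo $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a place above $p$. The curve $E$ becomes semistable over an extension $K'$ of degree at most $6$ of the maximal unramified extension of the completion. The absolute ramification index $e$ of $K'$ satisfies $e\leq6d<p$. Let $I_p$ be the image of $G_{K'}$, and normalize the valuation by $v(p)=1$. There are three cases.

If the reduction is ordinary or multiplicative, then modulo $p$ the group $I_p$ contains an element with eigenvalues in $\F_p$ whose ratio has order at least $(p-1)/e>5$.

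Otherwise the reduction is supersingular. Let $A$ be the coefficient of $T^p$ in the series $[p](T)$ of the formal group. If $v(A)<p/(p+1)$, the Newton polygon shows that some $p$-torsion point has valuation $v(A)/(p^2-p)$. As $0<ev(A)<p$, the image of $I_p$ modulo $p$ then has order divisible by $p$.

If $v(A)\geq p/(p+1)$, the Newton polygons show that every point of order $p^n$ has valuation $1/(p^{2n-2}(p^2-1))$. The image of $I_p$ modulo $p$ then has order divisible by $p$, or is cyclic of order at least $(p^2-1)/e$.

In each case there is an element of projective order greater than $5$. By Dickson's classification, if (2) fails, then the image modulo $p$ contains $\SL(\F_p)$ or normalizes a non-split Cartan subgroup.

Suppose that it contains $\SL(\F_p)$. The simple group $\operatorname{PSL}_2(\F_p)$ does not occur in $\GL(\Z_\ell)$ for $\ell\neq p$. So the image of $G_j\cap\GL(\Z_p)$ modulo $p$ also contains $\SL(\F_p)$, and (1) follows from \cite[IV.3.4]{Serre68}.

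Suppose that it normalizes $C_p$. Its order is then prime to $p$, and its elements of projective order greater than $2$ lie in $C_p$ and have no eigenvalue in $\F_p$. So we are in the third case, and $I_p$ maps onto a subgroup of index at most $e$ in $C_p$. As $E$ has good reduction over $K'$, the group $I_p$ is trivial at all other primes. Finally, the valuations above show that $p^{2n-2}$ divides the degree over $K'(E[p])$ of any point of order $p^n$. This gives the transitivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbits}]
Put $B=\max\{R,30d+1,B_1(2d),B_2(d)\}$, and let $p>B$. In case (2) of Lemma \ref{lem:inertia}, the curve $E$ has a rational subgroup of order $p$ over a field of degree at most $2d$. Theorem \ref{thm:borel} then gives $p\leq R(j)$, which is false. So every $p>B$ is in case (1) or (3).

Let $\mathcal S$ be the set of primes $p>B$ in case (3). It is finite by Serre's open image theorem. Choose the basis so that $G_j$ normalizes our fixed subgroup $C_p$ for each $p\in\mathcal S$.

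Let $f$ be the indicator function of a $G_j$-orbit on the primitive vectors of $\Zhat^2$. By Lemma \ref{lem:inertia}, $f$ does not depend on the coordinates at the primes $p>B$ outside $\mathcal S$. At $p\in\mathcal S$, it depends only on the residue modulo $p$.

We next treat the small primes. Put $Z=\prod_{\ell\leq B}\Z_\ell$, and let $\overline G$ be the image of $G_j$ in $\GL(Z)\times\prod_{p\in\mathcal S}\GL(\F_p)$. By the uniform open image theorem of Cadoret and Tamagawa \cite{CT}, in the form \cite[Proposition 6.1]{BELOV}, the projection of $\overline G$ to $\GL(Z)$ contains $1+M_1\Mat(Z)$. Here $M_1$ depends only on $d$ and $B$. We may take its prime factors to be exactly the primes up to $B$, with $4\mid M_1$.

Put $m=(6d)!$. By Lemma \ref{lem:inertia}, $\overline G$ contains $1\times\prod_pC_p^m$. If $(\gamma_0,\gamma_1)\in\overline G$, then $\gamma_1^{2m}\in\prod_pC_p^m$, and so $(\gamma_0^{2m},1)\in\overline G$. Hence $\overline G$ contains $(1+M\Mat(Z))\times1$, where $M=2mM_1$. It follows that $f$ depends only on the residue modulo $M\prod_{p\in\mathcal S}p$.

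For $p\in\mathcal S$, let $e_p$ be the operator of averaging over $C_p$. It commutes with $G_j$, which normalizes $C_p$. For a product $N$ of distinct primes of $\mathcal S$, put
\[
f_N=\prod_{p\mid N}(1-e_p)\prod_{p\in\mathcal S,\ p\nmid N}e_p\ f.
\]
Then $f=\sum_Nf_N$, and each $f_N$ is $G_j$-invariant. As $C_p$ acts transitively on $\F_p^2\setminus\{0\}$, the function $f_N$ depends only on the residue modulo $MN$.

Suppose that $f_N\neq0$. Then $f_N$ has a non-zero component under some character $\psi$ of $C_N$, and $\psi$ has full support. Let $G$ be the image of $G_j$ modulo $MN$. Every element of $G\cap C_N$ fixes $f_N$, and hence fixes this component. So $\psi$ is trivial on $G\cap C_N$, and Theorem \ref{thm:cartan} gives $N\leq N_0(d,M)$. Thus $f$ depends only on the residue modulo $n_*=M\cdot N_0(d,M)!$.
\end{proof}

\begin{corollary}\label{cor:finite}
For all $d$ and $R$, there are finitely many non-CM isolated $j$-invariants of degree at most $d$ with $R(j)\leq R$. Moreover, every closed point of $X_1(n)$ above a non-CM $j$ of degree at most $d$ with $R(j)\leq R$ has degree $\gg_{d,R}n^2$.
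\end{corollary}

\begin{proof}
Let $x$ be a closed point of $X_1(n)$ or $X_0(n)$ above such a $j$. Let $f$ be the natural map to the corresponding curve of level $a=\gcd(n,n_*)$. Two primitive vectors modulo $n$ which agree modulo $a$ have primitive lifts to $\Zhat^2$ which agree modulo $n_*$. By Theorem \ref{thm:orbits}, $x$ is therefore the only closed point above $f(x)$. As $j\neq0,1728$, the map $f$ is unramified at $x$. Hence $\deg(x)=\deg(f)\deg(f(x))$.

For $X_1(n)$ we have $\deg(f)\gg_{n_*}n^2$, which proves the second claim. If $x$ is isolated, then $f(x)$ is isolated by (I3). It lies on one of finitely many curves, so the first claim follows from (I1).
\end{proof}

\subsection{Isogenies between conjugates}

Finally, we relate $R(j)$ to rational isogenies. The argument is the one used by Elkies for $K$-curves \cite{Elkies}; see also \cite{CN}.

\begin{lemma}\label{lem:tree}
Let $E/\Q(j)$ be non-CM with invariant $j$, and suppose that $p=R(j)>1$. Then $E$ has a rational subgroup of order $p$. If $\Q(j)$ has degree at most $d$ and has no quadratic step, then $p\leq B_1(d)$.
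\end{lemma}

\begin{proof}
The curves over $\Qbar$ isogenous to $E$, taken up to isogeny of degree prime to $p$, are the vertices of a tree. The distance between two vertices is the $p$-adic valuation of the degree of the cyclic isogeny between them. The vertices at distance $a$ from $[E]$ correspond to the cyclic subgroups of $E$ of order $p^a$.

The group $\Delta=\{\sigma\in G_\Q:E^\sigma\text{ is isogenous to }E\}$ acts on this tree. The orbit of $[E]$ is finite, and has more than one element. Its centre is a vertex or the midpoint of an edge, is fixed by $\Delta$, and differs from $[E]$. The subgroup $G_{\Q(j)}\leq\Delta$ fixes $[E]$ and the centre, and hence the path between them. The first edge of this path gives a rational subgroup of order $p$.

Suppose that $\Q(j)$ has no quadratic step. If $\Delta$ inverted an edge containing the centre, then the stabilizer of its endpoints would have index two in $\Delta$ and would contain $G_{\Q(j)}$. This would give a quadratic step. So $\Delta$ fixes a vertex, which is not $[E]$.

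That vertex is represented by the quotient $E_0$ of $E$ by a non-trivial rational cyclic subgroup of $p$-power order. The dual isogeny shows that $E_0/\Q(j)$ has a rational subgroup of order $p$. As $\Delta$ fixes $[E_0]$, every cyclic isogeny from $E_0$ to a conjugate has degree prime to $p$. Theorem \ref{thm:borel} gives $p\leq B_1(d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
There are finitely many CM $j$-invariants of degree at most $d$. For the others, Lemma \ref{lem:tree} bounds $R(j)$, and Corollary \ref{cor:finite} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Suppose that $p=R(j)>1$. By Lemma \ref{lem:tree}, there is a point of degree at most $d$ on $X_0(p)$ above $j$. It lifts to a point of degree at most $dp/2$ on $X_1(p)$.

By Abramovich \cite{Abramovich}, the gonality of each of these curves is at least $7/800$ times its degree over the $j$-line. If $p$ exceeds a suitable constant $B(d)$, both points therefore have degree less than half the gonality. By Frey \cite{Frey}, each curve has only finitely many points of such degree. Both points are then isolated, by (I2). So (3) implies (1) and (2).

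Conversely, by Corollary \ref{cor:finite}, only finitely many $j$ with $R(j)\leq B(d)$ satisfy (1) or (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equiv}]
If (2) holds, then $R(j)$ is bounded in each degree by Lemma \ref{lem:tree}, and Corollary \ref{cor:finite} gives (1) and (3). The implication from (1) to (2) is in \cite[Theorem 9]{Bourdon}.

Suppose that (3) holds. A non-CM point of degree $d$ on $X_0(n)$ gives a curve with a point of order $n$ over a field of degree at most $dn$. Its $j$-invariant has degree at most $d$, so $n\ll_d n^{1/2}$. This proves (2).

For odd $d$, Lemma \ref{lem:tree} bounds $R(j)$ unconditionally, and the last assertion follows from Corollary \ref{cor:finite}.
\end{proof}

\end{document}
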